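# Sample-optimal learning of Gaussian optical states with quantum computers

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum computer that receives light through optical-to-qubit transduction can measure many copies of the field jointly. We ask what this is worth when learning all first and second moments of an $n$-mode Gaussian state to error $\epsilon$, with failure probability $\delta$. Dimitroff, Kallaugher, Miller and Sarovar gave a transduction protocol that uses $\mathcal O(E_{\max}^2\log(n/\delta)\log n/\epsilon^2)$ copies, where $E_{\max}$ bounds the energy per mode. We remove the factor $\log n$ and prove a matching lower bound. Our main result goes below this worst-case rate, which heterodyne detection also attains. For thermal light with arbitrary coherences and mean occupation at most $\nu$ in every mode of every basis, $\Theta(\nu(\nu+1)\log(n/\delta)/\epsilon^2)$ copies are necessary and sufficient. The protocol uses one Jaynes–Cummings pulse per mode and copy, followed by polynomial-size circuits. For $\nu\le1$, adaptive single-copy strategies need $\Theta(\min\{1,n\nu\}\log(n/\delta)/\epsilon^2)$ copies. The quantum computer therefore saves a factor $\Theta(\min\{n,1/\nu\})$ over every receiver without quantum memory.

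## I. Introduction

Quantum computers can lower the number of experiments needed to learn about a physical system, because they can store several copies of a state and measure them together [1, 2]. Quantum computational imaging and sensing (QCIS) [3] seeks this benefit for weak electromagnetic fields. The field is transduced into qubits, and the qubits are processed coherently.

Dimitroff, Kallaugher, Miller and Sarovar [4] applied QCIS to Gaussian states. They couple each of $n$ modes to a qubit by the Jaynes–Cummings (JC) interaction and estimate all $2n^2+3n$ moments from

$$
T=\mathcal O\!\left(\frac{E_{\max}^2\log(n/\delta)\lceil\log n\rceil}{\epsilon^2}\right)\tag{1}
$$

copies. They judge the gain over optical methods unlikely to justify the hardware. Indeed, heterodyne detection with empirical averaging achieves (1) without its last logarithm (see, *e.g.*, [5, Sec. 4.1]).

Neither bound improves as the light becomes faint, since $E_{\max}$ includes the vacuum energy $1/2$. Yet passive imaging at optical frequencies works with thermal light carrying far less than one photon per mode. In this paper we find the sample complexity in that regime, both with and without a quantum computer.

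By *thermal light* we mean a phase-insensitive Gaussian state. It is specified by its coherence matrix $\Gamma_{jk}=\langle a_j^\dagger a_k\rangle$, and we call the operator norm $\|\Gamma\|$ its *brightness*. Throughout, $n\ge2$ and $0<\delta\le1/4$, and all implied constants are universal.

**Theorem 1.** *Let $0<\epsilon\le\nu/48$. Consider estimating, with probability $1-\delta$, every first and second moment of $n$-mode thermal light of brightness at most $\nu$ to additive error $\epsilon$.*

*(a) JC transduction of each mode into one qubit, followed by computation of size polynomial in $n$ and $T$, solves the task with*

$$
T=\mathcal O\!\left(\frac{\nu(\nu+1)\log(n/\delta)}{\epsilon^2}\right)\tag{2}
$$

*copies.*

*(b) Every protocol needs $\Omega(\nu(\nu+1)\log(n/\delta)/\epsilon^2)$ copies.*

*(c) For $\nu\le1$, the sample complexity with adaptive single-copy measurements is $\Theta(\min\{1,n\nu\}\log(n/\delta)/\epsilon^2)$.*

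For weak light, (2) improves on (1) by a factor of order $(\log n)/\nu$ and on heterodyne detection by $1/\nu$. It improves on the best possible single-copy receiver by $\min\{n,1/\nu\}$. For example, take $\nu=1/n$ with $\epsilon/\nu$ and $\delta$ fixed. The quantum computer must then collect $\Theta(\log n)$ photons per mode, while a single-copy receiver must collect $\Theta(n\log n)$.

We also settle the unrestricted problem of Ref. [4].

**Theorem 2.** *For an arbitrary Gaussian state with energy at most $E_{\max}$ per mode and $\epsilon\le E_{\max}$, JC transduction and single-qubit Pauli measurements solve the same task with $\mathcal O(E_{\max}^2\log(n/\delta)/\epsilon^2)$ copies. For $E_{\max}\ge1$ and $\epsilon\le E_{\max}/96$, this is optimal among all protocols.*

To reach (2), we measure all $n^2$ coherences on the same batch of copies, although they do not commute. The computer subtracts its current estimate using a reference state. It then applies a soft threshold test to each pair of modes. A test has almost no effect unless the residual coherence of its pair is large, and bounded brightness allows only a few such pairs per mode. The main technical step is to bound the disturbance caused by these few tests.

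Several lines of earlier work bear on these results. Tsang [6] showed that, for two modes of weak thermal light, interference followed by photon counting outperforms local measurements such as heterodyne detection. Joint measurements of stored starlight are studied in Ref. [7]. For Gaussian tomography in trace distance, the optimal sample complexity is $\Theta(n^2/\epsilon^2)$ [8]. Chen, Mele, Mele and Preskill [9] and Rubin [10] proved that single-copy measurements cannot attain it near the vacuum. These are the closest separations to ours, but they concern a different error criterion. Our single-copy bound, like the Gill–Massar inequality [11], limits the information in one outcome summed over parameters.

Theorem 1(a) can also be viewed as a case of shadow tomography [12]. The best dimension-independent bound for $m$ general observables is $\mathcal O(\log m\log(m/\delta)/\epsilon^2)$, obtained by a minimax argument [13, 14]. The best such bound in polynomial time is $\mathcal O(\log^4m\log(m/\delta)/\epsilon^2)$ [15]. We obtain a single logarithm with an explicit circuit, and we compare the bounds in Sec. V C.

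We borrow several ideas. Reusing copies after a nearly certain test goes back to Ref. [12], and sequences of weak measurements on one batch were analyzed in Refs. [16, 17]. King, Gosset, Kothari and Babbush [18] used reference states and the scarcity of large expectation values. King, Wan and McClean [19] used complex-conjugate states. The JC architecture and its perturbative inversion come from Ref. [4], and random qubit inputs come from shadow process tomography [20].

Section II fixes the setting. Section III analyzes transduction and proves the upper bound of Theorem 2. Section IV develops the collective protocol, Sec. V proves the lower bounds, and Sec. VI discusses extensions and limitations.

## II. The Gaussian learning task

Write $a_j=(Q_j+iP_j)/\sqrt2$. As in Ref. [4], the vector $\boldsymbol\gamma$ lists the means of the quadratures and their symmetrized, noncentral second moments. The energy constraint is $\langle a_j^\dagger a_j\rangle+\frac12\le E_{\max}$ for all $j$, and the goal is

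$$
\Pr\big(\|\widetilde{\boldsymbol\gamma}-\boldsymbol\gamma\|_\infty\le\epsilon\big)\ge1-\delta .
$$

For a matrix, $\|\cdot\|_\infty$ denotes the largest modulus of an entry.

Thermal light is a mixture of coherent states $|\alpha_1,\dots,\alpha_n\rangle$. The amplitudes are centered complex Gaussians with $\mathbb E\,\bar\alpha_j\alpha_k=\Gamma_{jk}$ and $\mathbb E\,\alpha_j\alpha_k=0$. The means vanish, and

$$
\langle Q_jQ_k\rangle=\langle P_jP_k\rangle=\operatorname{Re}\Gamma_{jk}+\tfrac12\delta_{jk},\qquad
\tfrac12\langle\{Q_j,P_k\}\rangle=\operatorname{Im}\Gamma_{jk}.
$$

It therefore suffices to estimate $\Gamma$ entrywise.

Passive linear optics and loss cannot increase $\|\Gamma\|$. A brightness bound thus follows from the occupation number of the hottest source, whatever the imaging system. Our protocol uses only the weaker promise that $\Gamma$ lies in the convex set

$$
\mathcal C_\nu=\Big\{\Gamma\succeq0:\ \sum_k|\Gamma_{jk}|^2\le\nu^2\ \text{ for all }j\Big\}.
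$$

An *adaptive single-copy protocol* may apply any measurement to the $n$ modes of one copy, chosen using all earlier outcomes. It keeps no quantum information between copies.

## III. Transduction into qubits

A resonant JC pulse of area $\theta=gt$ applies $U=\exp[-i\theta(a\sigma^++a^\dagger\sigma^-)]$, where $\sigma^-=|g\rangle\langle e|$. On Fock states,

$$
U|m,g\rangle=\cos(\theta\sqrt m)\,|m,g\rangle-i\sin(\theta\sqrt m)\,|m-1,e\rangle.\tag{3}
$$

We use three bounded field operators,

$$
b=i\langle g|U^\dagger\sigma^-U|g\rangle,\qquad
u=\langle g|U^\dagger\sigma^+\sigma^-U|g\rangle,\qquad
d=\langle e|U^\dagger\sigma^-U|g\rangle .
$$

Through second order in $\theta$, they equal $\theta a$, $\theta^2a^\dagger a$ and $\theta^2a^2$.

### A. General Gaussian case

Fix $j\ne k$. Let $\mathbf m$ list the expectations of $b_j,b_k,u_j,u_k,d_j,d_k,b_j^\dagger b_k,b_jb_k$. Let $\mathbf y$ list the expectations of their leading terms,

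$$
\theta a_j,\ \ \theta a_k,\ \ \theta^2a_j^\dagger a_j,\ \ \theta^2a_k^\dagger a_k,\ \ \theta^2a_j^2,\ \ \theta^2a_k^2,\ \ \theta^2a_j^\dagger a_k,\ \ \theta^2a_ja_k .
$$

**Lemma 3.** *There is a constant $c>0$ such that, for $\theta=c/\sqrt{2E_{\max}}$, any two Gaussian states obeying the energy constraint satisfy $\|\mathbf y-\mathbf y'\|_\infty\le2\|\mathbf m-\mathbf m'\|_\infty$.*

*Proof.* Take $c<1/8$. Up to a phase, each entry of $\mathbf m$ is a matrix element of $e^{iH}Oe^{-iH}$. Here $O$ is a two-qubit operator of norm at most one. The generator $H$ is a sum of four terms, each equal to $\theta$ times a ladder operator times a qubit operator of norm one.

Wick's theorem writes the expectation of a product of $r$ ladder operators as a sum over at most $r!$ partitions into singletons and pairs. Including the factors of $\theta$, a singleton contributes a mean of modulus at most $c$. A pair contributes an ordered central moment of modulus at most $c^2$. On a purification $\psi$ of the input,

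$$
\|H^r\psi\|\le(4c)^r\sqrt{(2r)!}\le(8c)^r\,r!,
$$

so the Taylor series converge absolutely. The order-$r$ part of an entry of $\mathbf m$ is a combination of such products, with coefficients of total modulus at most $8^r/r!$.

Put $\zeta=\|\mathbf y-\mathbf y'\|_\infty$. Passing from one state to the other changes a singleton by at most $\zeta$ and a pair by at most $3\zeta$. An order-$r$ Wick term therefore changes by at most $3rc^{r-2}\zeta$. Hence

$$
\|(\mathbf m-\mathbf y)-(\mathbf m'-\mathbf y')\|_\infty\le\zeta\sum_{r\ge3}3r\,8^rc^{r-2}\le\zeta/2
$$

for small enough $c$. ∎

*Proof of the upper bound in Theorem 2.* Independently for each qubit and copy, prepare a uniformly random Pauli eigenstate, apply the pulse, and measure a uniformly random Pauli.

For $A,B\in\{I,X,Y,Z\}$, define a weight as the product of an input factor and an output factor. The input factor is $1$ if $A=I$. Otherwise it is three times the prepared eigenvalue if the prepared axis was $A$, and zero if it was not. The output factor is defined in the same way from $B$ and the measurement.

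This weight has modulus at most $9$, and its mean is the field expectation of $\frac12\operatorname{tr}_q(AU^\dagger BU)$. Products of weights on different qubits estimate the corresponding tensor products. Every entry of $\mathbf m$, for every pair of modes, thus has a bounded unbiased estimator on every copy.

By Hoeffding's inequality and a union bound, $\mathcal O(\log(n/\delta)/\zeta^2)$ copies estimate all these entries to error $\zeta$. For each pair, choose a two-mode Gaussian state that obeys the energy constraint and fits the estimates best in $\|\cdot\|_\infty$. Its $\mathbf m$ is within $2\zeta$ of the truth, so its $\mathbf y$ is within $4\zeta$ by Lemma 3. The errors are then $\mathcal O(\sqrt{E_{\max}}\,\zeta)$ for the means and $\mathcal O(E_{\max}\zeta)$ for the second moments. Take $\zeta=\Theta(\epsilon/E_{\max})$. ∎

### B. Weak thermal case

For weak light, we start every qubit in $|g\rangle$ and take $\theta=\pi/2$, so that a single photon is fully absorbed. Denote the resulting $n$-qubit state by $\rho_q(\Gamma)$, and define its one-body matrix

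$$
G_{jk}(\Gamma)=\operatorname{tr}\big[\rho_q(\Gamma)\,\sigma_j^+\sigma_k^-\big].
$$

Then $G_{jj}=\langle u_j\rangle$, and $G_{jk}=\langle b_j^\dagger b_k\rangle$ for $j\ne k$. In particular, each principal $2\times2$ block of $G$ is a known function of the same block of $\Gamma$.

**Lemma 4.** *There is a constant $\nu_0\in(0,1]$ such that any $2\times2$ matrices $\Gamma,\Gamma'\succeq0$ with diagonal entries at most $\nu_0$ satisfy*

$$
\tfrac12\|\Gamma-\Gamma'\|_\infty\le\|G(\Gamma)-G(\Gamma')\|_\infty\le\tfrac32\|\Gamma-\Gamma'\|_\infty.\tag{4}
$$

*Moreover, $G_{jj}\le\Gamma_{jj}$ and $|G_{jk}|\le\frac32|\Gamma_{jk}|$.*

*Proof.* Equation (3) gives

$$
\beta(\alpha):=\langle\alpha|b|\alpha\rangle=\alpha+\mathcal O(|\alpha|^3),\qquad
\langle\alpha|u|\alpha\rangle=|\alpha|^2+\mathcal O(|\alpha|^4).
$$

The derivatives of both functions, of any fixed order, are bounded on all of $\mathbb C$. Indeed, a displacement moves the point of differentiation to the origin without changing the operator norm. At the origin, each derivative is a fixed finite combination of Fock matrix elements.

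Every entry of $G(\Gamma)-\Gamma$ has the form $\mathbb E_\Gamma R$. Here $R$ is either $\overline{\beta(\alpha_j)}\beta(\alpha_k)-\bar\alpha_j\alpha_k$ or $\langle\alpha_j|u|\alpha_j\rangle-|\alpha_j|^2$. It vanishes through third order at the origin and has bounded fourth derivatives. Its second derivatives are therefore $\mathcal O(|\alpha_1|^2+|\alpha_2|^2)$.

Let $\Sigma,\Sigma'$ be the covariance matrices of the four real coordinates of $(\alpha_1,\alpha_2)$. Gaussian interpolation gives

$$
\mathbb E_\Gamma R-\mathbb E_{\Gamma'}R=\frac12\sum_{x,y}(\Sigma-\Sigma')_{xy}\int_0^1\mathbb E_{t\Gamma+(1-t)\Gamma'}[\partial_x\partial_yR]\,dt=\mathcal O(\nu_0)\,\|\Gamma-\Gamma'\|_\infty .
$$

This proves (4) for small $\nu_0$.

The diagonal bound follows from $\sin^2(\pi\sqrt m/2)\le m$ for integers $m\ge0$. For the off-diagonal bound, apply (4) with $\Gamma'$ equal to the diagonal part of $\Gamma$, for which $G_{12}(\Gamma')=0$. ∎

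## IV. Iterative algorithm for learning weak thermal light

Suppose we hold an estimate $\Gamma'$ and want to halve its error. The computer can prepare $\rho_q(\Gamma')$ without using any light, since this state is a known mixture of product states. It can equally prepare the complex conjugate $\overline{\rho_q(\Gamma')}$ in the $|g\rangle,|e\rangle$ basis. We call this the reference, and we write $G=G(\Gamma)$, $G'=G(\Gamma')$ and $D=G-G'$.

Store $T$ transduced copies and $T$ references. Regard $|g\rangle$ and $|e\rangle$ as the zero- and one-particle states of a simulated bosonic mode. Let $c_{jt}$ and $c'_{jt}$ be the annihilation operators for mode $j$ of the $t$th copy and the $t$th reference. Define

$$
J_{jk}=\sum_{t=1}^T\big(c_{jt}^\dagger c_{kt}-c_{kt}'^{\dagger}c'_{jt}\big),\qquad
\mu_{jk}=TD_{jk},\qquad
\widetilde J_{jk}=J_{jk}-\mu_{jk}.\tag{5}
$$

The initial mean of $J_{jk}$ is $\mu_{jk}$, and

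$$
J_{jk}^\dagger=J_{kj},\qquad [J_{jk},J_{lm}]=\delta_{kl}J_{jm}-\delta_{jm}J_{lk}.\tag{6}
$$

These operators conserve the particle number of each copy and each reference, which is at most $n$. So (6) holds exactly on a finite-dimensional space, encoded with $\lceil\log_2(n+1)\rceil$ qubits per mode.

We call each $\widetilde J_{jk}$ a *letter* and an ordered product of letters a *word*. Bounds on words will give concentration that survives the measurements. The first lemma supplies these bounds for a purification $\psi_0$ of the stored state.

**Lemma 5.** *Suppose $G_{jj},G'_{jj}\le\nu\le1$ for all $j$, and $T\nu\ge2p$. Then every word $W$ of length $q\le p$ satisfies $\|W\psi_0\|\le(9\sqrt{pT\nu})^q$.*

*Proof.* Each letter is a sum over $t$ of centered operators $x=c_j^\dagger c_k-c_k'^\dagger c'_j-D_{jk}$. Let $\phi$ purify one copy and its reference. Since all occupations are at most one, $\|c_j^\dagger c_k\phi\|^2\le2\nu$, and likewise for the reference. Centering only reduces this norm, so $\|x\phi\|$ and $\|x^\dagger\phi\|$ are at most $\sqrt{8\nu}$.

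After $i$ such operators have acted, all occupations are at most $i+1$. The next operator then multiplies the norm by at most $3(i+2)$. For $m\ge2$ this gives

$$
|\langle x_1\cdots x_m\rangle|\le\|x_1^\dagger\phi\|\,\|x_2\cdots x_m\phi\|\le8\nu\prod_{i=1}^{m-2}3(i+2)\le\nu\,3^m\,m!.\tag{7}
$$

Expand $\langle W^\dagger W\rangle$ over the copy indices, and partition the $2q$ positions according to their index. A block of size one contributes zero, so there are $r\le q$ blocks. Summed over all partitions into $r$ blocks, the product of the factorials of the block sizes is the Lah number $\frac{(2q)!}{r!}\binom{2q-1}{r-1}$. Using $(2q)!/r!\le(2q)^{2q-r}$ and $T\nu\ge2q$,

$$
\langle W^\dagger W\rangle\le3^{2q}\sum_{r=1}^q(T\nu)^r(2q)^{2q-r}\binom{2q-1}{r-1}\le(72\,qT\nu)^q.\qquad∎
$$

### A. Soft threshold tests

Fix a threshold $\tau$ and a width $s$. Let $Z,Z'$ be independent standard normal variables, and let $\mathcal N_s$ be the density of $sZ$. Set

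$$
f(x)=\Pr\big(|x+\sqrt2\,sZ|\le\tau\big),\qquad w(z)=\Pr\big(|z|+s|Z'|>\tau\big).
$$

The variables $Z+Z'$ and $Z-Z'$ are independent with variance two. Therefore

$$
f(x)^2=\Pr\big(|x+sZ|+s|Z'|\le\tau\big)=1-\int w(z)\,\mathcal N_s(z-x)\,dz.\tag{8}
$$

The *test* of a Hermitian operator $F$ has a null outcome $\perp$, with Kraus operator $f(F)$. It also has outcomes $z\in\mathbb R$, with Kraus operators $\sqrt{w(z)\mathcal N_s(z-F)}$. By (8), this is a valid measurement.

The *reading* of the test is $z$, or $0$ if the outcome is null. On an eigenvalue $x$, it can be sampled by drawing $z=x+sZ$ and replacing it with zero when $|z|+s|Z'|\le\tau$. In particular,

$$
|\text{reading}-x|\le\tau+s|Z|.\tag{9}
$$

Performed coherently, the test is the isometry $V_F=v(F)$. It attaches to the eigenspace of $x$ the real unit vector

$$
v(x)=\Big(f(x),\ z\mapsto\sqrt{w(z)\mathcal N_s(z-x)}\Big)\in\mathbb C\oplus L^2(\mathbb R).
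$$

The next lemma shows that the disturbance is of second order in $1/s$. It holds for every state, including those that straddle the threshold.

**Lemma 6.** *Let $F=F^\dagger$ and $W_1,\dots,W_m$ act on a finite-dimensional space. Suppose $[W_i,F]=\sum_lA_{il}W_l$, with scalars satisfying $\sum_l|A_{il}|\le\lambda$ for all $i$. Then every vector $\psi$, possibly entangled with other registers, obeys*

$$
\max_i\|W_iV_F\psi\|\le e^{3\lambda^2/s^2}\max_i\|W_i\psi\|.
$$

*Proof.* Both components of $v$ depend on $x$ only through the kernel $e^{-(z-x)^2/4s^2}$, with nonnegative weights. For the first component, note that $f(x)=(4\pi s^2)^{-1/2}\int_{-\tau}^{\tau}e^{-(z-x)^2/4s^2}dz$. Hence $v$ extends to an entire function with $\|v(x+iy)\|\le e^{y^2/4s^2}$. For any radius $\varrho>0$, Cauchy's estimate gives

$$
C_r:=\sup_{x\in\mathbb R}\frac{\|v^{(r)}(x)\|}{r!}\le\frac{e^{\varrho^2/4s^2}}{\varrho^r}.\tag{10}
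$$

View $\mathbf W=(W_i)$ as a column. The hypothesis reads $\mathbf WF=(F+A)\mathbf W$, where $F$ multiplies each entry from the left and commutes with $A$. Iterating this identity and summing the power series of $v$, we get

$$
W_iV_F\psi=\sum_{r\ge0}\frac{v^{(r)}(F)}{r!}\,(A^r\mathbf W)_i\,\psi .
$$

Normalize so that $\max_i\|W_i\psi\|\le1$. The $r$th term then has norm at most $C_r\lambda^r$.

Since $v(x)$ is a real unit vector, $\langle v(x),v'(x)\rangle=0$. Thus $v(F)^\dagger v'(F)=0$, and the terms $r=0$ and $r=1$ are orthogonal. It follows that

$$
\|W_iV_F\psi\|\le\sqrt{1+C_1^2\lambda^2}+\sum_{r\ge2}C_r\lambda^r .
$$

Let $t=\lambda/s$. If $t\le1$, choose $\varrho=2s$ in (10). The right side is then at most $1+e^2t^2/8+et^2/2\le e^{3t^2}$. If $t>1$, choose $\varrho=2\lambda$. The whole series is then at most $2e^{t^2}\le e^{3t^2}$. ∎

### B. One sweep over all pairs

A *sweep* visits the pairs $j<k$ in any fixed order. For each pair, it tests

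$$
\tfrac12(J_{jk}+J_{kj})\qquad\text{and}\qquad\tfrac1{2i}(J_{jk}-J_{kj})\tag{11}
$$

on the same stored batch. It ends by measuring the commuting operators $J_{jj}$. The results, divided by $T$, give the real and imaginary parts of a Hermitian matrix $\widehat D$.

**Theorem 7.** *Let $0<\xi\le\nu\le1$. Suppose that $G$ and $G'$ have diagonal entries at most $\nu$, that $\|D\|_\infty\le2\xi$, and that each row of $D$ has Euclidean norm at most $3\nu$. For a sufficiently large constant $C$, set*

$$
p=\lceil\ln(4n^2/\delta)\rceil,\qquad T=\lceil C\nu p/\xi^2\rceil,\qquad h=\frac{\xi T}{1000},\qquad s=\frac h{\sqrt p},\qquad\tau=10h .
$$

*Then one sweep gives $\|\widehat D-D\|_\infty\le\xi/32$ with probability at least $1-\delta$.*

*Proof.* Call a pair *heavy* if $|\mu_{jk}|>h$, and *light* otherwise. By the row bound, each index lies in at most $\Delta=(3000\nu/\xi)^2$ heavy pairs. Also $|\mu_{jk}|\le Kh$ for all $j,k$, where $K=2000$. For large $C$,

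$$
T\nu\ge2p,\qquad h\ge9\sqrt{pT\nu},\qquad s^2\ge24(K+2)^2p\Delta.\tag{12}
$$

The last two conditions each ask that $T$ exceed a constant multiple of $\nu p/\xi^2$. The first follows because $\xi\le\nu$.

Keep all outcomes in coherent registers. For the analysis, define an *ideal sweep* that performs only the heavy tests and writes $\perp$ for the others.

*Step 1: concentration persists in the ideal sweep.* At any stage, let $d_j\le2\Delta$ count the heavy tests already performed that involve $j$. Give the letter $\widetilde J_{jk}$ the weight

$$
M_{jk}=h\exp\!\Big(\frac{d_j+d_k}{8\Delta}\Big)\in[h,2h].
$$

We claim that the current vector $\psi$ satisfies

$$
\|\widetilde J_{j_1k_1}\cdots\widetilde J_{j_qk_q}\psi\|\le M_{j_1k_1}\cdots M_{j_qk_q}\tag{13}
$$

for every word of length $0\le q\le p$. Initially this follows from Lemma 5 and (12).

Suppose (13) holds just before a heavy test $F$ on the pair $e$. Fix a word, and let $q_e\le p$ be the number of its letters that have an index in $e$. Form a family of words by modifying these $q_e$ letters in all of the following ways. Each may be deleted, or its indices in $e$ may be replaced by any indices in $e$. Divide each member by the product of the weights of its letters. By (13), every member then maps $\psi$ to a vector of norm at most one.

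By (6), a letter with no index in $e$ commutes with $F$. For any other letter, the commutator with $F$ has at most two terms. Each term is some $J_{lm}=\widetilde J_{lm}+\mu_{lm}$, obtained by exchanging one index within $e$, with a coefficient of modulus $1/2$. After normalization, the coefficients have total modulus at most $(2h+Kh)/h=K+2$.

By the Leibniz rule, the family satisfies Lemma 6 with $\lambda=(K+2)q_e$. The test therefore multiplies the bound for our word by at most

$$
\exp\!\Big(\frac{3(K+2)^2q_e^2}{s^2}\Big)\le\exp\!\Big(\frac{q_e}{8\Delta}\Big),
$$

where we used $q_e\le p$ and (12). Updating the counts $d_j$ multiplies the right side of (13) by at least this factor. This proves the claim.

Now let $F$ be any operator in (11) or any $J_{jj}$, and let $\mu_F$ be its initial mean. The operator $(F-\mu_F)^p$ is a combination of words with coefficients of total modulus one. By (13) and Markov's inequality, at every stage of the ideal sweep,

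$$
\Pr\big(|F-\mu_F|>6h\big)\le(2h/6h)^{2p}\le e^{-2p}.\tag{14}
$$

*Step 2: the ideal sweep is accurate.* A skipped test has error at most $h$. For a heavy test, combine (9) and (14) with $\Pr(s|Z|>2h)\le e^{-2p}$. Its error is at most $18h$, except with probability $2e^{-2p}$. Equation (14) also covers the diagonal measurements.

There are $n^2$ real results in all. So, except with probability $2n^2e^{-2p}$, every entry of $T\widehat D$ is within $18\sqrt2\,h<\xi T/32$ of the corresponding entry of $\mu$.

*Step 3: the actual sweep is close to the ideal one.* Let $\psi$ be the ideal vector just before a light test $F$. By (14), $|F|\le7h$ except with probability $e^{-2p}$. For $|x|\le7h$,

$$
1-f(x)\le\Pr\big(\sqrt2\,s|Z|>3h\big)\le e^{-9p/4}.
$$

Consequently,

$$
\big\|V_F\psi-\psi\otimes|{\perp}\rangle\big\|^2=2\langle\psi|1-f(F)|\psi\rangle\le4e^{-2p}.
$$

Consider the hybrid sweeps that are ideal up to some position and actual afterwards. The later isometries preserve distances, so consecutive hybrids differ by at most $2e^{-p}$. The actual and ideal final vectors thus differ by at most $2n^2e^{-p}$.

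The component of the actual final vector on which the estimate fails therefore has norm at most $\sqrt2\,ne^{-p}+2n^2e^{-p}\le\delta$. The failure probability is at most $\delta^2\le\delta$. ∎

### C. The complete protocol

Repeated sweeps on fresh batches reduce the error geometrically.

> **Algorithm 1: learning thermal light with $\Gamma\in\mathcal C_\nu$ and $\nu\le\nu_0$.**
>
> Set $\Gamma_0=0$ and $I=\lceil\log_2(\nu/\epsilon)\rceil$. For $i=0,\dots,I-1$:
>
> 1. Take the parameters of Theorem 7 with $\xi_i=2^{-i}\nu$ and $\delta_i=2^{i-I}\delta$. Call the batch size $T_i$.
> 2. Transduce $T_i$ fresh copies with $\theta=\pi/2$, and prepare $T_i$ references $\overline{\rho_q(\Gamma_i)}$.
> 3. Perform one sweep and set $\widehat G=G(\Gamma_i)+\widehat D$.
> 4. For each pair, find a positive semidefinite $2\times2$ matrix, with diagonal entries at most $\nu$, whose image under $G$ is nearest to that block of $\widehat G$. Assemble these blocks into $\widehat\Gamma$, taking each diagonal entry from any block that contains it.
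> 5. Let $\Gamma_{i+1}$ be a point of $\mathcal C_\nu$ nearest to $\widehat\Gamma$.
>
> Return $\Gamma_I$. All distances are measured in $\|\cdot\|_\infty$.

**Theorem 1(a), restated.** *Thermal light of brightness at most $\nu$ can be learned from $T=\mathcal O(\nu(\nu+1)\log(n/\delta)/\epsilon^2)$ transduced copies, with computation polynomial in $n$ and $T$.*

*Proof.* If $\nu>\nu_0$, use the protocol of Sec. III A with $E_{\max}=\nu+\frac12$. In this range $E_{\max}^2=\mathcal O(\nu(\nu+1))$.

Otherwise run Algorithm 1. We show by induction that $\|\Gamma_i-\Gamma\|_\infty\le\xi_i$ whenever all earlier sweeps have succeeded. This is clear for $i=0$.

Given the bound for $i$, Lemma 4 shows that $\|D\|_\infty\le\frac32\xi_i$. Since $\Gamma,\Gamma_i\in\mathcal C_\nu$, it also shows that $G$ and $G'$ have diagonal entries at most $\nu$ and rows of norm at most $\frac32\nu$. Theorem 7 applies and gives $\|\widehat G-G\|_\infty\le\xi_i/32$, except with probability $\delta_i$.

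The true block is a candidate in step 4, so the image of each fitted block is within $\xi_i/16$ of the true image. By (4), $\|\widehat\Gamma-\Gamma\|_\infty\le\xi_i/8$. Step 5 at most doubles this error, to $\xi_i/4<\xi_{i+1}$. This completes the induction, and the final error is at most $\xi_I\le\epsilon$.

The failure probabilities sum to less than $\delta$. Since $\xi_i\ge2^{I-1-i}\epsilon$, the number of copies is

$$
\sum_iT_i=\mathcal O\Big(\frac\nu{\epsilon^2}\sum_{m\ge1}4^{-m}\big(\log(n/\delta)+m\big)\Big)=\mathcal O\Big(\frac{\nu\log(n/\delta)}{\epsilon^2}\Big).
$$

It remains to bound the computation. On each copy and reference, a simulated beam splitter turns the contribution to (11) into half the difference of two occupations. This is a unitary of dimension $\mathcal O(n^2)$. Reversible addition then computes the eigenvalue of $F$, which takes $\mathcal O(nT)$ values.

Clip the reading to the spectral range and round it to a multiple of $h/10$; the slack in Step 2 of Theorem 7 absorbs this. The test is now an instrument with polynomially many outcomes on a register of polynomial dimension. It can be synthesized to exponentially small error with polynomially many gates, after which the eigenvalue is uncomputed.

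The fits here and in Sec. III A have a constant number of parameters and can be done on grids of polynomial size. Step 5 is a semidefinite program. The gap between $\xi_i/4$ and $\xi_{i+1}$ allows these problems to be solved approximately. ∎

## V. Sample complexity of other learning strategies

Both lower bounds use the following consequence of data processing. If an event $\mathcal A$ has $P(\mathcal A)\ge3/4$, then

$$
\mathrm{KL}(P\|Q)\ge\tfrac34\ln\frac1{Q(\mathcal A)}-\ln2.\tag{15}
$$

### A. Arbitrary measurements

*Proof of Theorem 1(b) and the lower bound in Theorem 2.* Let $\rho_0$ have $\Gamma=mI$ with $m=\nu/2$. Obtain $\rho_j$ by raising $\Gamma_{jj}$ to $m'=m+3\epsilon\le\nu$. These states are products of geometric distributions in the Fock basis. The relative entropy of $\rho_j$ with respect to $\rho_0$ is

$$
m'\ln\frac{m'}m-(m'+1)\ln\frac{m'+1}{m+1}=\int_m^{m'}\frac{m'-t}{t(t+1)}\,dt\le\frac{9\epsilon^2}{2m(m+1)}.
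$$

Let $P_j$ be the output distribution of a successful protocol on $\rho_j^{\otimes T}$. Let $\mathcal A_j$ be the event that the output is $\epsilon$-accurate for $\rho_j$. These events are disjoint, so some $j\ge1$ has $P_0(\mathcal A_j)\le\delta/n$. Monotonicity of relative entropy and (15) give

$$
\frac{9T\epsilon^2}{2m(m+1)}\ge\mathrm{KL}(P_j\|P_0)\ge\tfrac14\ln(n/\delta).
$$

This proves Theorem 1(b). For Theorem 2, take $\nu=E_{\max}-\frac12\ge E_{\max}/2$. ∎

### B. Single-copy measurements

We hide a matching of the modes in the coherence matrix. Let $\nu\le1$, $x=\nu/4$ and $\eta=3\epsilon/x\le1/4$. For a matching $M$ with adjacency matrix $A_M$, let $\rho_M$ be thermal light with

$$
\Gamma_M=X(I-X)^{-1},\qquad X=x(I+\eta A_M).
$$

Since $\|X\|\le5\nu/16$, the brightness is at most $\nu$. On an edge of $M$, the entry of $\Gamma_M$ is $x\eta/[(1-x)^2-x^2\eta^2]\ge3\epsilon$. All other off-diagonal entries vanish. An $\epsilon$-accurate estimate therefore identifies $M$.

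**Lemma 8.** *Let $P_M$ be the distribution of the record of an adaptive single-copy protocol on $T$ copies of $\rho_M$. Summing over all pairs $e$ of unmatched modes,*

$$
\sum_e\mathrm{KL}(P_M\|P_{M+e})=\mathcal O\big(T\epsilon^2(n/\nu+n^2)\big).
$$

The proof is in Appendix A.

*Proof of Theorem 1(c).* Choose $M$ uniformly among matchings with $k=\lfloor n/4\rfloor$ edges. Then choose $e$ uniformly among the pairs of unmatched modes, of which there are at least $n^2/16$.

Given the matching $M+e$, each of its $k+1$ edges is equally likely to be $e$. Deleting different edges gives different wrong answers. Hence

$$
\mathbb E\,P_{M+e}(\text{output is }M)\le\frac\delta{k+1}.
$$

On the other hand, $P_M(\text{output is }M)\ge3/4$. By (15) and Jensen's inequality,

$$
\mathbb E\,\mathrm{KL}(P_M\|P_{M+e})\ge\frac14\ln\frac{k+1}\delta\ge\frac18\ln\frac n\delta .
$$

The last step uses $(k+1)/\delta\ge\max\{n,1/\delta\}$. By Lemma 8, the left side is $\mathcal O\big(T\epsilon^2(1+1/(n\nu))\big)$. This proves the lower bound.

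For the upper bound, Theorem 2 gives $\mathcal O(\log(n/\delta)/\epsilon^2)$ with single-copy measurements. Alternatively, cover all pairs by at most $n$ matchings. For each matching, interfere the matched modes on balanced beam splitters, at two relative phases, and count photons. The differences of the mean counts are $2\operatorname{Re}\Gamma_{jk}$ and $2\operatorname{Im}\Gamma_{jk}$. Direct counting gives the diagonal.

Each count is geometric with mean at most $\nu\le1$. By Bernstein's inequality, $\mathcal O(\nu\log(n/\delta)/\epsilon^2)$ copies suffice for each of the at most $2n+1$ settings. The better of the two strategies matches the lower bound. ∎

### C. General shadow tomography

Applied directly to the transduced qubits, Refs. [13, 14] give $\mathcal O(\log n\log(n/\delta)/\epsilon^2)$ copies, which is worse than heterodyne detection.

One can do better by treating a block of $\Theta(\nu/\epsilon^2)$ copies as a single sample. By Chebyshev's inequality, the median of a block average is within $\mathcal O(\epsilon)$ of its mean. It then suffices to estimate each distribution function to constant accuracy at $\mathcal O(\nu/\epsilon)$ points. This costs

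$$
\mathcal O\Big(\frac\nu{\epsilon^2}\,\log\frac{n\nu}{\epsilon}\,\log\frac{n\nu}{\epsilon\delta}\Big)\tag{16}
$$

copies, and it needs only the promise $\Gamma_{jj}\le\nu\le\nu_0$.

The bound (16) exceeds the optimum by a factor of at least $\log n$ and comes with no efficient circuit. Using Ref. [15] restores efficiency but raises the excess to at least $\log^4n$. Algorithm 1 is both efficient and optimal.

## VI. Conclusion

Over all Gaussian states of bounded energy, JC transduction learns the moments at the optimal rate, which is also the rate of heterodyne detection. For thermal light of brightness $\nu\le1$, a quantum computer reduces that rate by a factor of order $\nu$. Its advantage over all single-copy receivers is $\Theta(\min\{n,1/\nu\})$. The advantage is polynomial in the number of copies, and it appears for ordinary mixtures of coherent states.

The sweep applies beyond optics, because Theorem 7 rests only on (6) and (7). Both hold for fermionic modes with $\nu=1$, since there $\|x\|\le4$ and $4^m\le3^mm!$ for $m\ge2$. Every fermionic one-body matrix satisfies $0\preceq G\preceq I$, so its rows have norm at most one. Every such matrix also belongs to an efficiently preparable Gaussian state, which can serve as the reference. Running Algorithm 1 over this convex set, without step 4, learns the one-body matrix of *any* fermionic state entrywise from $\mathcal O(\log(n/\delta)/\epsilon^2)$ copies. At constant confidence, earlier bounds were $\mathcal O(\log n/\epsilon^4)$ with two-copy measurements [18] and $\mathcal O(\log^2n/\epsilon^2)$ [13, 14].

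Some limitations remain. Like Ref. [4], we assume noiseless transduction and gates. We also store a constant fraction of the copies at once, and our constants are large and unoptimized. Finally, if only the diagonal of $\Gamma$ is bounded by $\nu$, a single mode can lie in many heavy pairs. We do not know whether the extra logarithm in (16) can be removed under that weaker promise.

## Appendix A: Information in a single-copy measurement

*Proof of Lemma 8.* Apply the chain rule to each divergence. All the resulting expectations are taken under the same distribution $P_M$. It therefore suffices to prove the bound for $T=1$ and an arbitrary measurement $\{\Pi_y\}$.

Let

$$
P(y)=\operatorname{tr}(\Pi_y\rho_M),\qquad\omega_y=\rho_M^{1/2}\,\Pi_y\,\rho_M^{1/2}/P(y).
$$

For continuous outcomes, read the ratio as a Radon–Nikodym derivative. Each $\omega_y$ is a state, and $\mathbb E_y\,\omega_y=\rho_M$.

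Fix an unmatched pair $e=\{j,k\}$. Let $N_\pm$ count photons in the modes $(a_j\pm a_k)/\sqrt2$, and put

$$
S=N_++N_-,\qquad L_e=N_+-N_-=a_j^\dagger a_k+a_k^\dagger a_j,\qquad Y_e=2^S\,\mathbf 1[S\ge2].
$$

On this pair, $\rho_M$ has the tensor factor $(1-x)^2x^S$. Hence $\rho_{M+e}=\rho_M^{1/2}R\,\rho_M^{1/2}$, where

$$
R=(1-\kappa)(1+\eta)^{N_+}(1-\eta)^{N_-},\qquad\kappa=\frac{x^2\eta^2}{(1-x)^2}.
$$

The likelihood ratio of the outcome $y$ is $\langle R\rangle_{\omega_y}$, and its mean is one. With $\varphi(r)=r-1-\ln r$,

$$
\mathrm{KL}(P_M\|P_{M+e})=\mathbb E_y\,\varphi\big(\langle R\rangle_{\omega_y}\big).
$$

Write $R=1+\eta L_e+B$. All these operators are functions of $N_+$ and $N_-$, so we can bound them sector by sector.

- On $S\le1$, we have $R=(1-\kappa)(1+\eta L_e)$. Thus $R\ge1/2$, $|B|\le2\kappa$ and $\varphi(R)=\mathcal O(\eta^2)$.
- On $S\ge2$, we have $|\ln R|\le2\eta(S+1)$ and $R\le(5/4)^S$. Thus $B^2$ and $\varphi(R)$ are both $\mathcal O\big(\eta^2(S+1)^2(25/16)^S\big)=\mathcal O(\eta^2Y_e)$.

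We claim that, in every state $\omega$,

$$
\varphi(\langle R\rangle)=\mathcal O\big(\eta^2\,[\langle L_e\rangle^2+x^2+\langle Y_e\rangle]\big).\tag{A1}
$$

Suppose first that $\Pr_\omega(S\le1)\ge1/2$. Then $\langle R\rangle\ge1/4$, and $\varphi(r)\le(r-1)^2/r$ gives

$$
\varphi(\langle R\rangle)\le8\eta^2\langle L_e\rangle^2+8\langle B^2\rangle,
$$

which implies (A1). Otherwise $\langle Y_e\rangle\ge2$. Convexity then gives $\varphi(\langle R\rangle)\le\langle\varphi(R)\rangle=\mathcal O(\eta^2\langle Y_e\rangle)$, which again implies (A1).

Let $N$ count the photons in all unmatched modes. By Cauchy–Schwarz, $|\langle a_j^\dagger a_k\rangle|^2\le\langle a_j^\dagger a_j\rangle\langle a_k^\dagger a_k\rangle$. Therefore

$$
\sum_e\langle L_e\rangle^2\le2\langle N\rangle^2\le2\langle N^2\rangle .
$$

After this substitution, the sum of (A1) over $e$ is bounded by an expression that is affine in $\omega$. Averaging over $y$ replaces $\omega_y$ by $\rho_M$. In that state, the unmatched occupations are independent geometric variables with ratio $x\le1/4$. Hence

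$$
\langle N^2\rangle=\mathcal O(nx+n^2x^2),\qquad\langle Y_e\rangle\le\sum_{m\ge2}(m+1)(2x)^m=\mathcal O(x^2).
$$

Combining these bounds,

$$
\sum_e\mathrm{KL}(P_M\|P_{M+e})=\mathcal O\big(\eta^2(nx+n^2x^2)\big)=\mathcal O\big(\epsilon^2(n/\nu+n^2)\big).\qquad∎
$$
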